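\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Growth with a measurable nonlinearity in $d\geq3$]{Fluctuations of a growth equation with a measurable nonlinearity in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a lattice Hamilton--Jacobi equation with additive noise in $d\geq3$. The Hamiltonian is only measurable, and the equation need not satisfy a comparison principle. For a weak nonlinearity and a class of noises with exponential tails, we show that (i) the height minus a linear function of time converges in law, and (ii) its large scale fluctuations solve the Edwards--Wilkinson equation. In particular, this holds for every bounded Hamiltonian once the noise is strong enough. The key step is an exact identity in law between the height and the solution of a smooth monotone equation, plus an independent i.i.d.\ field.
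\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Consider an interface over $\Z^d$, $d\geq3$, which starts from $h(0,\cdot)\equiv0$ and evolves by
\begin{equation}\label{e.h}
h(t+1,x)-h(t,x)=\Delta h(t+1,x)+H(\nabla h(t,x))+\beta\xi(t+1,x).
\end{equation}
Here $\beta>0$, $\Delta$ is the lattice Laplacian, and $\nabla h(x)=(h(x+e)-h(x))_{0<|e|\leq\ell}$ lists the height differences within a fixed range $\ell\geq1$. This is the semi-implicit Euler scheme for a viscous Hamilton--Jacobi equation. In terms of the Markov kernel $P=(1-\Delta)^{-1}$, it reads
\[
h(t+1)=P[h(t)+H(\nabla h(t))+\beta\xi(t+1)].
\]
The Hamiltonian $H$ is any Borel function with
\begin{equation}\label{e.H}
|H(p)-H(p')|\leq\lambda(\beta+|p-p'|)\quad\text{for all }p,p'.
\end{equation}
The variables $\xi(t,x)$ are i.i.d.\ and centered. Their density $\rho$ is smooth and positive, and with $F$ their distribution function,
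\begin{equation}\label{e.noise}
|\rho^{(j)}|\leq C_j\rho\quad(j\geq1),\qquad \min(F,1-F)\leq C\rho.
\end{equation}
The second condition gives an exponential moment. The logistic law satisfies \eqref{e.noise}. So does the sum of a Gaussian or bounded variable and an arbitrarily small independent logistic one.

The first theorem says that the interface does not roughen.

\begin{theorem}\label{t.1}
There is $\lambda_0=\lambda_0(d,\ell,\rho)>0$ with the following property. If \eqref{e.H} holds with $\lambda\leq\lambda_0$, then there are $v\in\R$, $c>0$ and a stationary random field $Z$ on $\Z^d$ such that
\[
\sup_{t\geq0}\E e^{c|h(t,0)-vt|}<\infty,\qquad h(t,\cdot)-vt\Rightarrow Z(\cdot)\ \text{ in }\R^{\Z^d}\text{ as }t\to\infty.
\]
\end{theorem}

The second identifies the scaling limit, in a moving frame.

\begin{theorem}\label{t.2}
In the setting of Theorem~\ref{t.1}, there are $b\in\R^d$, a positive definite matrix $a$ and $\nu>0$ such that, for all $g\in C_c^\infty(\R^d)$ and $t>0$, with $T=\lfloor t/\eps^2\rfloor$,
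\[
\eps^{\frac d2+1}\sum_{x\in\Z^d}\big(h(T,x)-\E h(T,x)\big)g(\eps(x+Tb))\Rightarrow\int_{\R^d}\U(t,x)g(x)\dd x
\]
as $\eps\to0$. Here $\dot W$ is a spacetime white noise and
\[
\partial_t\U=\tfrac12\nabla\cdot a\nabla\U+\beta\nu\dot W,\qquad\U(0,\cdot)\equiv0.
\]
\end{theorem}

No parameter of \eqref{e.h} is tuned with $\eps$, and $\lambda_0$ does not depend on $\beta$. Two special cases are worth recording.
\begin{itemize}
\item \emph{Every bounded Borel $H$} is covered for all large $\beta$. Examples are the sign of a slope and the indicator of a local minimum. The same holds for $H(p)=|p|^r$ with $0<r<1$.
\item If $H$ has Lipschitz constant at most $\lambda_0$, then \emph{every} $\beta>0$ is covered. Thus for $H(p)=\lambda|p|$ or $\lambda\sqrt{1+|p|^2}$ with small $\lambda$, increasing the noise produces no roughening transition.
\end{itemize}

\subsection{Context}
Gu and Li \cite{GL} proved the analogues of both theorems for the equation $\partial_tu=\Delta u+\beta\sigma(u)\dot W_\phi$. They viewed it as a step towards the question of whether
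\begin{equation}\label{e.hj}
\partial_th=\Delta h+H(\nabla h)+\beta\dot W_\phi
\end{equation}
has an Edwards--Wilkinson limit at weak coupling in $d\geq3$ for general $H$. For quadratic $H$ and for directed polymers, the limit was obtained in \cite{MU,DGRZ,CNN,LZ} through the Hopf--Cole transformation. The result of \cite{CGT} for the Burgers equation uses an explicit Gaussian invariant measure. For general monotone growth rules, Chatterjee \cite{Ch} proved variance bounds of order $t$, and of order $t/\log t$ in several examples.

In lower dimensions, general Hamiltonians have been treated with a coupling that vanishes in the limit. For $d=1$ see \cite{HQ,HX,KZ}, the last of which needs slightly more than two derivatives of $H$. For $d=2$, smooth uniformly convex Hamiltonians are treated in the critical window in \cite{LDD}.

Equation \eqref{e.h} has no Hopf--Cole transformation and no known invariant measure. In general it cannot be linearized, and it does not preserve the order of two solutions. Our main observation is that the noise restores the last two properties \emph{in law}. We split off a small i.i.d.\ field $\zeta$ from the height and average $H$ over it. A cluster expansion and a transport map then give a smooth monotone equation whose solution $u$ satisfies $h(t)\overset{\text{law}}{=}u_t+\zeta$ for every $t\geq1$. This is an intertwining in the sense of \cite{RP}, and the transport is an instance of Moser's method \cite{Mo}.

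We analyze $u$ by an induction on scales, and several ideas there come from earlier work. The linearization of a monotone rule is a backward random walk \cite{Ch}. An exponential comparison like \eqref{e.major} is used for convex Hamiltonians in \cite{LDD}. The induction and its removal of defects follow the strategy developed for random walks and diffusions in random environments \cite{BK,SZ}, although here the environment is created by the solution. The stopping argument for exponential moments adapts Junk's argument for polymers \cite{Ju}. As in \cite{GL}, we start the equation in the remote past and finish with the Malliavin--Stein method.

The theorems answer a lattice version of the question in \cite{GL}. They do not cover the continuum equation \eqref{e.hj}, superlinear $H$, or exactly Gaussian noise. The bounded ratios in \eqref{e.noise} make the cluster expansion converge for every value of the noise, and the implicit Laplacian lets $P$ dominate the tails of that expansion.

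\subsection*{Organization of the paper}
Section~\ref{s.pre} constructs the monotone equation and collects estimates on its linearization. Theorem~\ref{t.1} is proved in Section~\ref{s.1}, and Theorem~\ref{t.2} in Section~\ref{s.2}.

\subsection*{Notations}
(i) The constants $c,C$ and those implicit in $\les$ and $O(\cdot)$ do not depend on $H$, on the small parameters $\lambda,\sigma,\kappa,\eps$, or on the scales $n,T$.

(ii) $|x|$ is the $\ell^1$ norm. For functions, $\|\cdot\|$ is the supremum norm and $\osc f=\sup f-\inf f$. For kernels, $\|\cdot\|$ is the operator norm on $\ell^\infty$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$.

(iii) Dividing $h$ by $\beta$ and subtracting a linear function of time, we assume from now on that $\beta=1$ and $H(0)=0$.

\section{Preliminaries}\label{s.pre}

\subsection{A monotone equation with the same law}
Let $\xi,\eta,\zeta,\zeta'$ be independent i.i.d.\ fields on $\Z^d$. The first two have marginal density $\rho$. The last two have density $\frac1{4\sigma}(1+|r|/\sigma)e^{-|r|/\sigma}$, whose Fourier transform is $(1+\sigma^2k^2)^{-2}$. Put $\alpha=1+\log(2d+1)$.

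\begin{proposition}\label{p.smooth}
For every $\kappa\in(0,1)$ there are $\sigma,\lambda_0>0$ such that, for $\lambda\leq\lambda_0$, there are translation covariant maps $\Phi(m,\eta)$ and $\Phi^0(\eta)$, with arguments and values in $\R^{\Z^d}$, satisfying the following.

(i) $\Phi(m+c,\eta)=\Phi(m,\eta)$ for $c\in\R$, and $|\Phi_x(0,\eta)|+|\Phi^0_x(\eta)|\leq\kappa$.

(ii) If $\partial_y$ denotes a derivative in $m_y$ or $\eta_y$, then
\[
|\partial_y\Phi_x|\leq\kappa e^{-\alpha|x-y|},\qquad|\partial_y\partial_{y'}\Phi_x|\leq\kappa e^{-\alpha(|x-y|+|x-y'|)},
\]
and likewise for $\Phi^0$. The maps and these derivatives are continuous in the product topology.

(iii) For every $m$ of polynomial growth,
\begin{align*}
P[m+\zeta+H(\nabla(m+\zeta))+\xi]&\overset{\text{law}}{=}P[m+\eta+\Phi(m,\eta)]+\zeta',\\
P\xi&\overset{\text{law}}{=}P[\eta+\Phi^0(\eta)]+\zeta'.
\end{align*}
\end{proposition}

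We use the Koteck\'y--Preiss theorem \cite{KP,Ue} in the following form. A \emph{polymer} is a finite nonempty set $X\subset\Z^d$ that is connected when sites at distance at most $2\ell$ are joined. Let $X^+$ be its $2\ell$-neighborhood. Given weights $w_X$, let $\Xi(\Lambda)$ be the sum of $\prod w_X$ over all families of polymers in $\Lambda$ at mutual distance greater than $2\ell$. Suppose that $L\geq0$ and
\[
\sum_{X'\cap X^+\neq\emptyset}|w_{X'}|e^{(1+L)|X'|}\leq|X|\quad\text{for all }X.
\]
Then $\log\Xi(\Lambda)=\sum_{\mathcal C}\varphi(\mathcal C)\prod_{X'\in\mathcal C}w_{X'}$, a sum over clusters (connected multisets) of polymers in $\Lambda$ with combinatorial coefficients $\varphi$, and
\begin{equation}\label{e.KP}
\sum_{\mathcal C\text{ meets }X^+}|\varphi(\mathcal C)|\prod_{X'\in\mathcal C}|w_{X'}|e^{L|X'|}\leq|X|.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p.smooth}]
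\emph{Step 1: a path of densities.} Let $H^0$ be the convolution of $H$ with a fixed smooth compactly supported probability density. By \eqref{e.H}, $H-H^0$ and the first two derivatives of $H^0$ are $O(\lambda)$. Take $\lambda\leq\sigma$ and set
\[
K_x=\zeta_x+H(\nabla(m+\zeta)(x))-H^0(\nabla m(x)),\qquad|K_x|\les\sigma+\sum_{|z-x|\leq\ell}|\zeta_z|.
\]
Fix a finite $\Lambda\subset\Z^d$, and let $\rho^\otimes(y)=\prod\rho(y_x)$, the product being over $\Lambda$ and its neighbors. Write $A=1-\Delta$, $\partial_x=\partial/\partial y_x$ and $D_x=\sum_zA(x,z)\partial_z$. For $s\in[0,1]$ define commuting operators $O_x$ and a function $\mu_s(y)$ by
\[
1+O_x=(1-s\sigma^2D_x^2)^2e^{-sK_x\partial_x},\qquad\mu_s=\E_\zeta\prod_{x\in\Lambda}(1+O_x)\rho^\otimes,
\]
where $e^{-k\partial_x}$ is a translation. Then $\mu_0=\rho^\otimes$ and $\int\mu_s=1$. Taking Fourier transforms shows that
\begin{equation}\label{e.deconv}
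\mu_1*\mathrm{Law}(A(\zeta'1_\Lambda))=\mathrm{Law}(\xi+K1_\Lambda).
\end{equation}
Also $\frac{\dd}{\dd s}O_x=-\sum_{|z-x|\leq1}\partial_zO_{x,z}$, where
\[
O_{x,z}=1_{\{x=z\}}K_x(1+O_x)+2\sigma^2A(x,z)D_x(1-s\sigma^2D_x^2)e^{-sK_x\partial_x}.
\]

\emph{Step 2: polymer weights.} Let $w_X=(\E_\zeta\prod_{x\in X}O_x\rho^\otimes)/\rho^\otimes$. For $x\in X$, define $w_X^{x,z}$ in the same way with $O_{x,z}$ in place of $O_x$. Operators attached to sites at distance greater than $2\ell$ involve disjoint sets of the variables $y$ and $\zeta$. Hence $\mu_s=\rho^\otimes\,\Xi(\Lambda)$. For functions of $(y,m)$ we use the submultiplicative norm $\|w\|_*=\sum_{|k|\leq2}\|\partial^kw\|/k!$. We claim that if $\sigma$ is small, and $\lambda$ is small depending on $\sigma$, then
\begin{equation}\label{e.weight}
\|w_X\|_*+\|w^{x,z}_X\|_*\leq(C\sqrt\sigma)^{|X|}.
\end{equation}

Write $e^{-k\partial_x}-1=-k\int_0^1\partial_xe^{-rk\partial_x}\dd r$. Each $O_x$ or $O_{x,z}$ is then a bounded number of derivatives and translations, with coefficients $O(\sigma+|K_x|)$. Each factor of $\rho^\otimes$ receives a bounded number of derivatives, and \eqref{e.noise} gives $|\rho^{(j)}(y-k)|\leq C_je^{C|k|}\rho(y)$. Thus the weights and their first two $y$-derivatives are bounded by
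\[
C^{|X|}\,\E\prod_{x\in X}(\sigma+|K_x|)e^{C|K_x|}\leq(C\sigma)^{|X|}.
\]
The last bound holds because each $\zeta_z$ occurs in a bounded number of factors.

To differentiate in $m$, take $m+\zeta$ as the variable of integration. Then $H$ is never differentiated. A derivative falls on the density of $\zeta$, on the term $\zeta_x$ of $K_x$, or on $H^0$, and costs a factor $O(1/\sigma)$. The norms in \eqref{e.weight} are therefore at most $\sigma^{-2}(C\sigma)^{|X|}$, which suffices if $|X|\geq4$. For $|X|\leq3$, compare with the case $H=0$. In that case the weights do not depend on $m$ and have norm at most $(C\sigma)^{|X|}$. By the mean value theorem, the difference has norm $O(\lambda\sigma^{-2})$. This proves \eqref{e.weight}.

\emph{Step 3: transport.} Apply \eqref{e.KP} to the numbers $\|w_X\|_*$, with $L=L(d,\ell)$ large and then $\sigma$ small. We find that $\mu_s>0$ and that $\frac{\dd}{\dd s}\mu_s+\sum_z\partial_z(\mu_sV_z)=0$, where
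\[
V_z=\sum_{x\in\Lambda:\,|x-z|\leq1}\ \sum_{x\in X\subset\Lambda}w_X^{x,z}\,\frac{\Xi(\Lambda\setminus X^+)}{\Xi(\Lambda)}.
\]
The ratio is the exponential of minus the sum over the clusters meeting $X^+$. Expand this exponential. A term whose polymers have total size $k$ depends only on the variables within distance $Ck$ of $z$. By \eqref{e.KP} and \eqref{e.weight}, the norms of the terms, multiplied by $e^{Lk}$, have sum $O(\sqrt\sigma)$. Consequently $V_z$ is $O(\sqrt\sigma)$. So are the sums of the absolute values of its first derivatives at $x$ and second derivatives at $(x,x')$, with weights $e^{2\alpha|x-z|}$ and $e^{2\alpha(|x-z|+|x'-z|)}$.

Solve $\dot Y=V(s,Y,m)$ with $Y(0)=\eta$. By the continuity equation, $Y(1)$ has density $\mu_1$. Gronwall's inequality in these weighted norms shows that $Y(1)-\eta$ is $O(\sqrt\sigma)$ and satisfies (ii) with $C\sqrt\sigma$ in place of $\kappa$.

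As $\Lambda\uparrow\Z^d$, each $V_z$ runs through partial sums of an absolutely convergent series of local functions. So each coordinate of $Y(1)$ converges uniformly, with its first two derivatives, and the limit is translation covariant. It is unchanged by adding a constant to $m$, as $K$ is. By \eqref{e.deconv}, $Y(1)+A\zeta'\overset{\text{law}}{=}\xi+K$. Hence
\[
\Phi=Y(1)-\eta+H^0(\nabla m)
\]
has the required properties. The same construction with $K=0$ gives $\Phi^0$.
\end{proof}

Let $(\eta_t)_{t\in\Z}$ be independent copies of $\eta$, and put
\[
S_t(m)=P[m+\eta_t+\Phi(m,\eta_t)],\qquad S_{t,r}=S_t\circ\dots\circ S_{r+1}.
\]
A \emph{solution} is a sequence of fields of polynomial growth with $u_t=S_t(u_{t-1})$. We also count as a solution the process $u^s$ started at time $s$, whose first step is modified:
\[
u^s_s=0,\qquad u^s_{s+1}=P[\eta_{s+1}+\Phi^0(\eta_{s+1})],\qquad u^s_t=S_t(u^s_{t-1})\quad(t\geq s+2).
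\]
Induction on $t$ with Proposition~\ref{p.smooth}(iii) gives
\begin{equation}\label{e.law}
h(t,\cdot)\overset{\text{law}}{=}u^0_t+\zeta\quad(t\geq1),\qquad\text{with $\zeta$ independent of $u^0$}.
\end{equation}
From now on we use only (i) and (ii), with $\kappa$ small. These bounds also apply when the noise is periodic in space.

\subsection{The linearized equation}
Given a solution $u$, let $Q_t=DS_t(u_{t-1})$ and $G_{t,r}=Q_t\cdots Q_{r+1}$. For $u=u^s$ we write $G^s_{t,r}$.

\begin{lemma}\label{l.comp}
There is $C_0$ such that the following hold for small $\kappa$.

(a) $Q_t$ is a Markov kernel. Both $Q_t$ and the derivative of $u_t$ in $\eta_t$ lie entrywise between $(1-C\kappa)P$ and $(1+C\kappa)P$. In particular,
\[
\inf f\leq S_{t,r}(m+f)-S_{t,r}(m)\leq\sup f.
\]

(b) If $G=DS_{t,r}(m)$, then
\begin{gather*}
\|DS_{t,r}(m+f)-G\|\leq\osc f,\\
\|S_{t,r}(m+f)-S_{t,r}(m)-Gf\|\leq(\osc f)^2.
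\end{gather*}

(c) If $|\theta|\geq C_0\kappa$, then
\begin{equation}\label{e.major}
e^{\theta(S_{t,r}(m+f)-S_{t,r}(m))}\leq Ge^{\theta f}.
\end{equation}

(d) If $u^s,\tilde u^s$ are driven by $\eta,\tilde\eta$ and $f=u^s-\tilde u^s$, then
\[
|f_t|\les\sum_{s<r\leq t}\tilde G^s_{t,r}\big(e^{C_0\kappa|f_r|}P|\eta_r-\tilde\eta_r|\big).
\]
\end{lemma}

\begin{proof}
The equation $(1-\Delta)P=I$ gives $P(x,y+e)\leq(2d+1)P(x,y)$ for $|e|=1$. Therefore $\sum_zP(x,z)e^{-\alpha|z-y|}\les P(x,y)$, and (a) follows. With the Cauchy--Schwarz inequality and the invariance under constants, we also get
\[
|D^2S_t[f,f']|\les\kappa(\Var_{Q_t}f\,\Var_{Q_t}f')^{1/2},\qquad\Var_Qf:=Qf^2-(Qf)^2.
\]
Set $f_k=G_{k,r}f$ and $f'_k=G_{k,r}f'$. The chain rule and a telescoping sum give
\[
D^2S_{t,r}[f,f']=\sum_kG_{t,k}D^2S_k[f_{k-1},f'_{k-1}],\qquad\Var_Gf=\sum_kG_{t,k}\Var_{Q_k}f_{k-1}.
\]
Hence $|D^2S_{t,r}[f,f']|\leq C_0\kappa(\Var_Gf\,\Var_Gf')^{1/2}$, uniformly in $t-r$. This implies (b).

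For (c), we may assume by truncation that $f$ is bounded. For $\epsilon\in[0,1]$ let $f_\epsilon=\theta^{-1}\log(1-\epsilon+\epsilon e^{\theta f})$, so that $\ddot f_\epsilon=-\theta\dot f_\epsilon^2$. The second derivative of $\exp(\theta S_{t,r}(m+f_\epsilon))$ has the sign of
\[
\theta D^2S_{t,r}[\dot f_\epsilon,\dot f_\epsilon]-\theta^2\Var_{DS_{t,r}}\dot f_\epsilon\leq0.
\]
This concave function lies below its tangent at $\epsilon=0$, which is \eqref{e.major}.

For (d), let $k_t$ be the change in $u^s_t$ caused by replacing $\eta_t$ by $\tilde\eta_t$ in the last step, so $|k_t|\les P|\eta_t-\tilde\eta_t|$. For $\theta=\pm C_0\kappa$, (c) gives $e^{\theta(f_t+k_t)}\leq\tilde Q_te^{\theta f_{t-1}}$. Thus $e^{\theta f_t}\leq\tilde Q_te^{\theta f_{t-1}}+|\theta k_t|e^{\theta f_t}$, and we iterate.
\end{proof}

Since $\|u^s_t-S_{t,s}(0)\|\leq\kappa$, (c) implies for $s'\leq s\leq t$, $\theta\geq C_0\kappa$ and $c\in\R$ that
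\begin{equation}\label{e.restart}
e^{\theta|u^{s'}_t-u^s_t-c|}\leq e^\theta\,DS_{t,s}(0)\,e^{\theta|u^{s'}_s-c|}.
\end{equation}
The kernel on the right is independent of the noise up to time $s$.

Because $P$ has exponential tails, (a) gives the ballistic bound
\begin{equation}\label{e.ball}
G_{t,r}(x,y)\leq C^{t-r}e^{-c|x-y|}.
\end{equation}
It also gives the following \emph{locality} property. Take two solutions on a time interval of length at most $5n$, with $n$ large. Suppose their noises and initial data differ by at most $\epsilon$ on a ball of radius $R\geq n^2/2$ around $x$, and by at most $e^{2n}(1+|y-x|)$ at any other $y$. Then, on the ball of radius $R/2$, the solutions differ by at most $C^n\epsilon+e^{-cn^2}$. So do the rows of their kernels in $\ell^1$, and the first two moments of the displacement. To see this, iterate
\[
|f_t|\leq2P(|f_{t-1}|+|\eta_t-\tilde\eta_t|)
\]
and use the second derivative bounds on $\Phi$. The same iteration shows that periodizing the noise outside the ball changes these quantities by at most $e^{-cn^2}$ in $L^2(\Omega)$.

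\begin{lemma}\label{l.tail}
Let $|b|\les1$. Suppose $G_{t',r}(x,\{y:|y-x-(t'-r)b|>R\})\leq\frac14$ for all $x$ and all $t'\in[r,t]$. Then, for $j\geq1$,
\[
G_{t,r}(x,\{y:|y-x-(t-r)b|>3jR\})\leq3^{-j}+C(t-r)e^{-cR}.
\]
\end{lemma}

\begin{proof}
Consider the walk with kernels $Q_t,Q_{t-1},\dots$ in the frame moving with velocity $b$. Once it has moved more than $2R$, it ends more than $R$ from its start with probability at least $3/4$. So it moves more than $2R$ with probability at most $1/3$. Apply the strong Markov property $j$ times. A jump longer than $R$ occurs with probability at most $C(t-r)e^{-cR}$.
\end{proof}

Finally, we recall a consequence of Gaussian integration by parts \cite[Section 2.9]{NP}. Let $D$ be the gradient in a family of i.i.d.\ standard Gaussian variables. Let $\mathcal R$ multiply the $k$th Wiener chaos by $1/(1+k)$.

\begin{proposition}\label{p.stein}
If $X\in\mathbb D^{1,2}$ is centered and $\Sigma\geq0$, then for $\theta\in\R$,
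\[
|\E e^{i\theta X}-e^{-\theta^2\Sigma/2}|\leq\tfrac12\theta^2\,\E|\Sigma-\langle DX,\mathcal RDX\rangle|.
\]
\end{proposition}

\section{Proof of Theorem~\ref{t.1}}\label{s.1}

We show that $u^s_0+vs$ converges as $s\to-\infty$. The effect of the remote past is small when the backward walk is diffusive. In turn, the walk is diffusive when the effect of the remote past is small. We therefore prove both facts together.

Fix the exponents
\begin{gather*}
\delta_0=10^{-1},\quad\delta_1=10^{-2},\quad\delta_2=10^{-3},\quad\delta_3=10^{-5},\\
\delta_4=10^{-7}/d,\qquad\gamma=\delta_4/(100d),\qquad q=100d/\gamma.
\end{gather*}
Let $J_n$ extend a function on $\Z^d$ by constants on unit cubes, and then mollify it at scale $n^{1/2-2\delta_3}$. For $i=1,2$ set
\[
\mu_i(G_{t,r};b)(x)=\sum_yG_{t,r}(x,y)(y-x-(t-r)b)^{\otimes i}.
\]
Let $M(n)=\E u^0_n(0)$ and $v_n=(M(2n)-M(n))/n$. Define $b_n,a_n$ by
\[
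\E\mu_1(G^0_{n,0};b_n)=0,\qquad\E\mu_2(G^0_{n,0};b_n)=na_n.
\]
At scale $n$ and at the point $(t,x)$, consider the inequalities
\begin{align}
|u^s_t(x)-u^{t-n}_t(x)-M(t-s)+M(n)|&\leq Bn^{-\delta_0},&&n\leq t-s\leq2n,\label{G0}\\
|\mu_1(G^r_{t,r};b_n)(x)|&\leq Bn^{1/2-\delta_1},&&0\leq t-r\leq n,\label{G1}\\
|\mu_2(G^r_{t,r};b_n)(x)-(t-r)a_n|&\leq Bn^{1-\delta_2},&&0\leq t-r\leq n,\label{G2}\\
\textstyle\sum_y|((I-J_n)G^{t-2n}_{t,t-n})(x,y)|&\leq Bn^{-\delta_3}.\label{G3}
\end{align}
Call $(t,x)$ \emph{$n$-good} if they hold with $B=1$ after the noise in the cube of side $N_n=2n^2+1$ around $x$ is extended periodically. Otherwise call it \emph{$n$-bad}. This event depends only on the noise in that cube at times in $(t-2n,t]$. By locality, at an $n$-good point the original noise satisfies the inequalities with $B=2$, provided $n$ is large and $|\eta_r(y)|\leq e^n(1+|y-x|)$ at those times.

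The theorem follows from two propositions. In both, $n_0$ is a large constant and $\kappa$ is small depending on $n_0$.

\begin{proposition}\label{p.good}
For all $n\geq n_0$,
\begin{equation}\label{e.good}
\Pb[(t,x)\text{ is $n$-bad}]\leq n^{-q}.
\end{equation}
\end{proposition}

\begin{proposition}\label{p.moment}
Let $T>n_0$, and suppose \eqref{e.good} holds for $n_0\leq n<T$. For $n_0\leq n\leq n'<T$ and $0\leq k\leq n$, we have $I\leq a_n\leq3I$ and
\begin{equation}\label{e.const}
\begin{gathered}
|M(n+k)-M(n)-kv_n|\les n^{-\delta_0},\qquad|v_n-v_{n'}|\les n^{-1-\delta_0},\\
|b_n-b_{n'}|\les n^{-1/2-\delta_1},\qquad|a_n-a_{n'}|\les n^{-\delta_2}.
\end{gathered}
\end{equation}
Moreover, let $\bar u^s_t=u^s_t-v_{T-1}(t-s)$ and $U(t,x)=\max_{t-2T\leq s\leq t}|\bar u^s_t(x)|$. There is $\theta_0>0$, independent of $T$ and $\kappa$, such that $\E e^{\theta_0U}\leq6$. This holds for i.i.d.\ noise and for noise of period $N_T$.
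\end{proposition}

Indeed, by \eqref{e.const} the sequences $v_n,b_n,a_n$ have limits $v,b,a$. Apply \eqref{G0} along dyadic $n$. By the Borel--Cantelli lemma, $u^{-t}_0(x)-vt$ converges almost surely for each $x$, and the limit is stationary in $x$. Fatou's lemma gives $\E e^{\theta_0|u^0_t(0)-vt|}\leq6$. Since $u^0_t$ and $u^{-t}_0$ have the same law, Theorem~\ref{t.1} follows from \eqref{e.law}.

\begin{proof}[Proof of Proposition~\ref{p.moment}]
Use \eqref{e.restart} with $s'=s-1$ and a small fixed $\theta$. By independence,
\begin{equation}\label{e.incr}
\E e^{c|u^{s-1}_t(x)-u^s_t(x)|}\les1.
\end{equation}
In particular $\|u^s_t(x)\|_2\les t-s$ and $|v_n|\les1$.

For noise of period $N_n$, \eqref{G0} holds at all points $(n,x)$ with probability at least $1-Cn^{2d-q}$. By Lemma~\ref{l.comp}(a), the difference of the two solutions stays in the same range at later times. Taking expectations and using locality, we get
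\[
|M(t+k)-M(t)-M(n+k)+M(n)|\les n^{-\delta_0}\qquad(k\leq n\leq t\leq3n).
\]
Combine this with the identity
\[
\sum_{t=n}^{2n-1}(M(t+k)-M(t))=\sum_{t=n}^{n+k-1}(M(t+n)-M(t)).
\]
The first bound in \eqref{e.const} follows, and by addition it extends to $k\leq3n$. This gives the bound on $v_n-v_{n'}$ for $n'\leq2n$. For such $n'$, the bounds on $b_n-b_{n'}$ and $a_n-a_{n'}$ follow by taking expectations in \eqref{G1} and \eqref{G2} at scale $n'$ with $t-r=n$. Dyadic summation handles general $n'$. The constants do not depend on $n_0$, and $a_{n_0}\to2I$ as $\kappa\to0$. Hence $I\leq a_n\leq3I$.

Let $V=\max_{t-2T<s\leq t}|\bar u^{s-1}_t(x)-\bar u^s_t(x)|$. By \eqref{G0} and \eqref{e.const}, the increment with $t-s=k\in[n_0,2T-3]$ exceeds $1$ with probability $O(k^{-q})$. Together with \eqref{e.incr}, this gives $\E e^{cV/2}\leq C(n_0)$. Summing \eqref{G0} over dyadic scales, we also find $B_0=B_0(n_0)$ with $\Pb[U>B_0]\leq1/100$. Choose $\theta_0$ so that $\theta_0(B_0+1)\leq1$ and $\E e^{2\theta_0V}\leq2$, and assume $C_0\kappa\leq\theta_0$.

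Iterating \eqref{e.restart} one step at a time shows that $W=\E e^{\theta_0U}$ is finite. On $\{U>B_0\}$, let $s_*$ be the largest $s$ with $|\bar u^s_t(x)|>B_0$. The event $\{s_*=s\}$ depends only on the noise after time $s$. On this event $|\bar u^s_t(x)|\leq B_0+V$, and \eqref{e.restart} gives
\[
e^{\theta_0U(t,x)}\leq e^{\theta_0(1+|\bar u^s_t(x)|)}\,\big(DS_{t,s}(0)e^{\theta_0U(s,\cdot)}\big)(x).
\]
Given the noise after time $s$, the last factor has mean $W$. Therefore
\[
W\leq e+e\,\E[e^{\theta_0V};U>B_0]\,W\leq e+\tfrac12W.\qedhere
\]
\end{proof}

We prove Proposition~\ref{p.good} by induction, using three lemmas. In them $T$ is large and \eqref{e.good} is assumed for $n_0\leq n<T$.

Call a noise \emph{$n$-regular} on a time interval $\mathcal I$ if \eqref{G0}--\eqref{G3} hold with $B=2$ for all $x$, whenever the times involved lie in $\mathcal I$. Call it \emph{strongly $n$-regular} if they hold with $B=n^{-\delta_4/10}$. Given a large $n\leq T$, put
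\[
\tau=\lfloor n^{1-\delta_4}\rfloor,\qquad K=n/\tau,\qquad R=n^\gamma\sqrt\tau,
\]
and let $\cP_t$ be the semigroup on $\R^d$ generated by $b_\tau\cdot\nabla+\frac12\nabla\cdot a_\tau\nabla$.

A solution $u$ on $[s,t_1]\subset\mathcal I$, with $t_1\leq s+2n$, is \emph{admissible} in either of two cases:
\begin{itemize}
\item $u=u^{s'}$ for some $s'\in[s-n,s]\cap\mathcal I$;
\item $s-n\in\mathcal I$ and $\osc(u_s-u^{s-n}_s)\leq n^{-\delta_0/2}$.
\end{itemize}
The first lemma is a deterministic Gaussian approximation.

\begin{lemma}\label{l.gauss}
Let the noise be $m$-regular on $\mathcal I$ for $n^{1/4}\leq m\leq\tau$, and let $u$ be admissible. For $s\leq r\leq t\leq t_1$:

(a) $\|(G_{t,r}-G^r_{t,r})\phi\|\les n^{-1/40}$ if $\|\phi\|\leq1$ and $\phi$ is $n^{-1/3}$-Lipschitz.

(b) $\|(G_{t,r}-\cP_{t-r})\phi\|\leq n^{-3\delta_3}$ if $\|\nabla^j\phi\|\leq n^{-j(1/2-3\delta_3)}$ for $0\leq j\leq3$.

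(c) $G_{t,r}(x,\{y:|y-x-(t-r)b_\tau|>n^\gamma\sqrt{(t-r)\vee\tau}\})\leq e^{-cn^\gamma}$.

(d) If $s+\tau\leq r\leq t-\tau$, then each of
\[
G_{r+\tau,r}-G^{r-\tau}_{r+\tau,r},\qquad(I-J_\tau)G_{r+\tau,r},\qquad G_{t,r}-\cP_{t-r-\tau}J_\tau G_{r+\tau,r}
\]
has norm $O(\tau^{-\delta_3})$.
\end{lemma}

In the other two lemmas, the noise has period $N_T$, and $\mathcal I=[0,2T]$. Put $T_0=\lfloor T^\gamma\rfloor$. We work under the a priori bounds
\begin{equation}\label{e.apriori}
\|\eta_t\|\leq T_0\quad(|t|\leq2T),\qquad e^{C_0\kappa\|\bar u^s_t\|}\leq T_0\quad(0\leq s\leq t\leq2T).
\end{equation}
Let $\Omega_n$ be the event that \eqref{e.apriori} holds and the noise is $m$-regular for $T_0^{1/4}\leq m\leq n$. The second lemma propagates regularity when there are no defects. The third shows that a few defects do no harm.

\begin{lemma}\label{l.step}
Let $T_0<n\leq T$ and $\Pb[\Omega_{n-1}^c]\leq T^{-20d}$. On $\Omega_{n-1}$, the noise is strongly $n$-regular outside an event of probability at most $e^{-cn^\gamma}$.
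\end{lemma}

\begin{lemma}\label{l.defect}
Fix $C_1$. Let $\eta,\tilde\eta$ satisfy \eqref{e.apriori}, and suppose they differ on at most $C_1$ spacetime boxes per period, each of side at most $2T_0^2$. Suppose $\tilde\eta\in\Omega_{T_0}$ is strongly $n$-regular for $T_0<n\leq T$. If $T$ is large depending on $C_1$, then $(2T,0)$ is $T$-good for $\eta$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l.gauss}]
Let $k=\lceil n^{1/4}\rceil$. Sum \eqref{G0} over dyadic scales between $k$ and $\tau$, and then $O(K)$ times at scale $\tau$. Oscillations of differences do not increase with time. Hence, for $t\geq r+k$,
\[
\osc(u_t-u^r_t)\les k^{-\delta_0}+K\tau^{-\delta_0}+n^{-\delta_0/2}\les n^{-1/40}.
\]
By Lemma~\ref{l.comp}(b), $\|G_{t,r'}-G^r_{t,r'}\|\les n^{-1/40}$ for $r+k\leq r'\leq t$. The mean distance traveled in $k$ steps is $O(k)$, and (a) follows.

For (b), let $\tau'=\lfloor n^{1-\delta_2/2}\rfloor$, and first suppose $t-r\leq\tau'$. By \eqref{G2}, Chebyshev's inequality and Lemma~\ref{l.tail}, the centered displacement under $G^r_{t,r}$ has third absolute moment $O(\tau'^{3/2})$. Expand $\phi$ to second order around $x+(t-r)b_\tau$. Using (a), \eqref{G1}, \eqref{G2} and \eqref{e.const}, we obtain
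\[
\|(G_{t,r}-\cP_{t-r})\phi\|\les n^{-1/40}+\tau'^{-\delta_2}+n^{-3\delta_2/4+9\delta_3}.
\]
The class of test functions is preserved by $\cP$. Telescoping over $O(n^{\delta_2/2})$ intervals gives the error $O(n^{-\delta_2/4+9\delta_3})=O(n^{-16\delta_3})$.

For (c), apply (b) to a smooth cutoff at scale $C\sqrt{(t-r)\vee\tau}$, and use Lemma~\ref{l.tail}. In (d), the first bound was proved above. The second follows from the first and \eqref{G3}, and the third from the second and (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.step}]
We work on $\Omega_{n-1}$, where Lemma~\ref{l.gauss} applies. Since $n>T_0$, powers of $T$ are absorbed by $e^{-cn^\gamma}$. This permits union bounds over all points and times.

\emph{Step 1: averaging.} Let $r_j\geq t-2n$ be times at least $\tau$ apart, with $t-r_j-\tau\geq i_0\tau$ for some $i_0\geq1$. Up to a deterministic constant, let $\phi_j$ be one of the fields
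\[
u^{s'}_{r_j}-u^{r_j-\tau}_{r_j}\quad(r_j-2\tau\leq s'\leq r_j-\tau),\qquad\mu_i(G^{r_j-\tau}_{r_j,r_j-\tau};b_\tau).
\]
Suppose $\|\phi_j\|\leq\Theta$ on $\Omega_{n-1}$, where $n^{-1}\leq\Theta\leq n$. Let $G^{(j)}$ be the kernel of a solution admissible on $[r_j-\tau,t]$, and put $\psi_j=G^{r_j-\tau}_{r_j+\tau,r_j}\phi_j$. We claim that outside an event of probability $e^{-cn^\gamma}$,
\begin{equation}\label{e.avg}
\Big\|\sum_jG^{(j)}_{t,r_j}\phi_j-\sum_j\E\psi_j(0)\Big\|\les n^{d\gamma}i_0^{-1/4}\Theta.
\end{equation}

By Lemma~\ref{l.gauss}(d), we may replace the first sum by $\sum_j\cP_{t-r_j-\tau}J_\tau\psi_j$. The error is $O(K\tau^{-\delta_3}\Theta)=O(\Theta/K)$, and the new weights are deterministic.

Next we localize $\psi_j(y)$ to the tube
\[
\mathcal T_{j,y}=\{(r,z):r_j-2\tau<r\leq r_j+\tau,\ |z-y-(r_j+\tau-r)b_\tau|\leq20R\}.
\]
Suppose two noises in $\Omega_{n-1}$ agree on this tube. By Lemma~\ref{l.comp}(d), Lemma~\ref{l.gauss}(c) and \eqref{e.apriori}, the solutions entering $\psi_j$ agree up to $e^{-cn^\gamma}$ in the tube of radius $15R$. Their one-step kernels then agree to the same accuracy in the tube of radius $10R$. Telescoping and using Lemma~\ref{l.gauss}(c) again, the two values of $\psi_j(y)$ differ by at most $e^{-cn^\gamma}$. Define
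\[
\psi_j^\circ(y)=\frac{\E[\psi_j(y)1_{\Omega_{n-1}}\mid\eta|_{\mathcal T_{j,y}}]}{\Pb[\Omega_{n-1}\mid\eta|_{\mathcal T_{j,y}}]},
\]
with $0/0=0$. It depends only on the noise in the tube and is bounded by $\Theta$. Almost surely on $\Omega_{n-1}$, it is within $e^{-cn^\gamma}$ of $\psi_j(y)$. By \eqref{e.ball} and \eqref{e.incr}, $\|\psi_j(y)\|_2\les T^{d+2}$, so $\E\psi^\circ_j(y)=\E\psi_j(0)+O(T^{-5})$.

Divide the noise into independent blocks of duration $\tau$ and width of order $R$, slanted like the tubes. Each tube meets $O(1)$ blocks, and each block is relevant for $O(1)$ values of $j$. If $t-r_j-\tau\geq i\tau$, the tubes $\mathcal T_{j,y}$ meeting a given block carry weight $O((R/\sqrt{i\tau})^d)$. For $\sum_j\cP_{t-r_j-\tau}J_\tau\psi^\circ_j(x)$, the squares of the largest changes caused by single blocks thus have sum at most
\[
C\Theta^2n^{d\gamma}\sum_{i\geq i_0}i^{-d/2}\les\Theta^2n^{d\gamma}i_0^{-1/2}.
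\]
Here we used $d\geq3$. The bounded differences inequality gives \eqref{e.avg}.

\emph{Step 2: heights.} Let $s_j=\max(s,t-n-j\tau)$ and $r_j=s_j+\tau$. For those $j$ with $s_j>s$, let $\phi_j$ be $u^{s_{j+1}}_{r_j}-u^{s_j}_{r_j}$, centered as in \eqref{G0}. Then $\Theta=2\tau^{-\delta_0}$. By Lemma~\ref{l.comp}(b),
\[
u^s_t-u^{t-n}_t=\text{constant}+\sum_jG^{s_j}_{t,r_j}\phi_j+O(K\tau^{-2\delta_0}).
\]
Apply \eqref{e.avg} with $i_0=K/2$. The left side is within
\[
Cn^{d\gamma}K^{-1/4}\tau^{-\delta_0}=o(n^{-\delta_0-\delta_4/10})
\]
of a deterministic number, outside an event of probability at most $2T^{-20d}$. Taking expectations, we may replace that number by $M(t-s)-M(n)$. This is \eqref{G0}.

\emph{Step 3: moments.} Cut a walk at times $t=r_0>\dots>r_k=r$, and call its centered increments $Y_j$. The Markov property gives
\begin{equation}\label{e.concat}
\begin{aligned}
\mu_1(G_{t,r})&=\sum_jG_{t,r_j}\mu_1(G_{r_j,r_{j+1}}),\\
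\mu_2(G_{t,r})&=\sum_jG_{t,r_j}\mu_2(G_{r_j,r_{j+1}})+O\Big(k^2\bar Y\max_j\|\mu_1(G_{r_j,r_{j+1}})\|\Big),
\end{aligned}
\end{equation}
where $\bar Y$ bounds the mean of every $|Y_j|$.

Use this for $G^r$, centered with $b_\tau$, with pieces of length $\tau$ and one shorter piece. By Lemma~\ref{l.gauss}(c), $\bar Y\les R$. Truncating at radius $R$ and using Lemma~\ref{l.gauss}(a), we may replace $G^r_{r_j,r_{j+1}}$ by $G^{r_{j+1}}_{r_j,r_{j+1}}$ in $\mu_i$, at cost $O(R^in^{-1/40})$. Subtract $(r_j-r_{j+1})a_\tau$ from each $\mu_2$. We bound the first two pieces and the last one by \eqref{G1} and \eqref{G2}. To the others we apply \eqref{e.avg} with $i_0=1$ and $\Theta=2\tau^{i/2-\delta_i}$; here $\E\psi_j(0)$ does not depend on $j$. Thus, for deterministic $c_1,c_2$ and all $t-r\leq n$,
\[
\|\mu_i(G^r_{t,r};b_\tau)-(t-r)c_i\|\les n^{d\gamma}\tau^{i/2-\delta_i}=o(n^{i/2-\delta_i-\delta_4/10}).
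\]
Take expectations with $t-r=n$. To this accuracy, $nc_1$ equals $n(b_n-b_\tau)$, and $nc_2$ equals $na_n$. Changing the centering from $b_\tau$ to $b_n$ alters $\mu_2$ by only $O(K^2\tau^{1-2\delta_1})$. This gives \eqref{G1} and \eqref{G2}.

\emph{Step 4: smoothness.} Write $G^{t-2n}_{t,t-n}=G_1G_2$, according to the two halves of $[t-n,t]$. In the earlier half of each of them, choose an interval $[r,r+\tau]$ with $\|(I-J_\tau)G_{r+\tau,r}\|\les\tau^{-\delta_3}$. By Lemma~\ref{l.gauss}(b), $G_i=L_i+E_i$, where $\|E_i\|\les\tau^{-\delta_3}$ and $\|\nabla^jL_i\phi\|\les n^{-j/2}\|\phi\|$ for $j\leq3$. Now
\[
G_1G_2=G_1L_2+L_1E_2+E_1E_2.
\]
In the first term we replace $G_1$ by $\cP$, at cost $O(n^{-3\delta_3})$. On $n^{-1/2}$-Lipschitz functions, $I-J_n$ is $O(n^{-2\delta_3})$. So the left side of \eqref{G3} is $O(\tau^{-2\delta_3})$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.defect}]
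We first show that the kernels for $\tilde\eta$ spread. Let
\[
\mathfrak g(n)=\sup\{\tilde G^s_{t,r}(x,y):x,y\in\Z^d,\ 0\leq s\leq r,\ r+n\leq t\leq2T\}.
\]
For $T_0<n\leq T$, dyadic summation of \eqref{G0} shows that $\tilde u^s$ is admissible on $[r,r+n]$. By Lemma~\ref{l.gauss}(c), $\tilde G^s_{r+2\tau,r}(\cdot,y)$ is at most $e^{-cn^\gamma}$ outside a ball of radius $2R$. Applying Lemma~\ref{l.gauss}(d) from time $r+\tau$, we get
\[
\mathfrak g(n)\leq C(n^{d\gamma}K^{-d/2}+\tau^{-\delta_3})\mathfrak g(\tau)+e^{-cn^\gamma}\leq\frac{\tau}{2n}\mathfrak g(\tau)+e^{-cn^\gamma}.
\]
By induction, $\mathfrak g(n)\leq T_0/n$ for $n\leq T$.

Call a time $t$ \emph{clean} if the two noises agree at all times in $[t-T^{1/4},t]$. At a clean time, Lemma~\ref{l.comp}(d), \eqref{e.apriori} and \eqref{e.ball} give
\begin{equation}\label{e.heal}
\|u^s_t-\tilde u^s_t\|\leq CC_1T_0^{2d+6}T^{-1/4}\leq T^{-1/5}.
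\end{equation}
The other times form at most $C_1$ intervals, of total length at most $2C_1T^{1/4}$. In the rest of this proof, constants may depend on $C_1$.

To check \eqref{G0}, take a clean time $t'=2T-O(T^{1/4})$. Use strong regularity at scales $t'-T$ and $T$. It shows that $\osc(\tilde u^s_{t'}-\tilde u^T_{t'})=o(T^{-\delta_0})$ for $s\leq T$. By \eqref{e.heal} and Lemma~\ref{l.comp}(a), $u^s_{2T}-u^T_{2T}$ is within $o(T^{-\delta_0})$ of $\tilde u^s_{2T}-\tilde u^T_{2T}$. The latter satisfies \eqref{G0} with $B=o(1)$.

On an interval of clean times, Lemma~\ref{l.comp}(b) gives $\|G^s-\tilde G^s\|\les T^{-1/5}$. By Lemma~\ref{l.gauss}(b), both kernels satisfy the hypothesis of Lemma~\ref{l.tail} with radius $C\sqrt T$. Their moments $\mu_i(\cdot\,;b_T)$ therefore differ by $O(T^{i(1/2+\gamma)-1/5})$. For $T\leq r\leq r'\leq t'$, strong regularity and \eqref{e.concat} with two pieces give
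\[
\mu_1(\tilde G^r_{t',r'};b_T)=o(T^{1/2-\delta_1}),\qquad\mu_2(\tilde G^r_{t',r'};b_T)=(t'-r')a_T+o(T^{1-\delta_2}).
\]
Hence $G^r_{t',r'}$ obeys the same estimates on clean intervals. It does so trivially on the other intervals, where the $i$th moment is $O(T^{i/4})$. Joining the $O(1)$ pieces by \eqref{e.concat} proves \eqref{G1} and \eqref{G2}.

Finally, telescoping over the same pieces shows that $G^0$ satisfies Lemma~\ref{l.gauss}(b) with $n=T$, up to a constant. Each quarter of $[T,2T]$ contains a clean interval $[r,r+\tau]$, on which $\|(I-J_\tau)G^0_{r+\tau,r}\|\les\tau^{-\delta_3}$. Step 4 of the preceding proof used only these two facts, so \eqref{G3} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.good}]
\emph{The induction step.} Assume \eqref{e.good} below a large $T$, and take noise of period $N_T$. For a point $z$ of the torus with time in $[0,2T]$, let $\mathcal B_z$ be the event that $z$ is $m$-bad for some $m\in[T_0^{1/4},T_0]$. It depends on the noise in a box $\Box_z$ of side $O(T_0^2)$, and
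\[
\Pb[\mathcal B_z]\leq\pi:=T^{-24d}.
\]
Partition the torus times $(-2T,2T]$ into cells with sides between $T_0^2$ and $2T_0^2$. For a union $E$ of cells, let $\eta^E$ be the noise with its values on $E$ replaced by those of one fixed independent copy.

Call $z$ \emph{suspect} if $\Pb[\eta^E\in\mathcal B_z\mid\eta]>\sqrt\pi$ for some $E$. This depends only on $\eta$ in $\Box_z$. As $\Box_z$ meets $O(1)$ cells, Markov's inequality shows that it has probability $O(\sqrt\pi)$. The probability of finding $q$ suspect points with disjoint boxes is thus at most
\[
(CT^{2d+1}\sqrt\pi)^q\leq T^{-2q}.
\]
Otherwise, the boxes of all suspect points are covered by a union $E(\eta)$ of at most $C_1=Cq$ cells. Put $\tilde\eta=\eta^{E(\eta)}$. Then $\Pb[\tilde\eta\in\mathcal B_z\mid\eta]\leq\sqrt\pi$ for every $z$: either $z$ is not suspect, or its whole box has been resampled. With conditional probability at least $1/2$, therefore, $\tilde\eta$ lies in no $\mathcal B_z$.

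Let $\mathcal E$ be the set of noises that violate \eqref{e.apriori}, or that lie in $\Omega_{T_0}$ and fail to be strongly $n$-regular for some $n\in(T_0,T]$. By Proposition~\ref{p.moment}, \eqref{e.apriori} fails with probability at most
\[
CT^{2d+2}\big(e^{-cT_0}+T_0^{-\theta_0/(C_0\kappa)}\big).
\]
Since $\theta_0$ does not depend on $\kappa$, we can make this smaller than any prescribed power of $1/T$ by taking $\kappa$ small. By locality, a noise satisfying \eqref{e.apriori} and lying in no $\mathcal B_z$ belongs to $\Omega_{T_0}$. So $\Pb[\Omega_{T_0}^c]\leq\frac12T^{-20d}$, and Lemma~\ref{l.step} applies successively to $n=T_0+1,\dots,T$. Hence $\Pb[\mathcal E]$ is also smaller than any prescribed power of $1/T$.

There are at most $T^{CC_1}$ unions of at most $C_1$ cells, and each $\eta^E$ has the law of $\eta$. For small $\kappa$, the probability that $\eta$ or $\tilde\eta$ lies in $\mathcal E$ is therefore at most $T^{-2q}$. If neither does, and $\tilde\eta$ lies in no $\mathcal B_z$, then Lemma~\ref{l.defect} applies. We conclude that
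\[
\Pb[(2T,0)\text{ is $T$-bad}]\leq3T^{-2q}\leq T^{-q}.
\]
This holds for all $T\geq n_1$, where $n_1$ does not depend on $\kappa$ once $\kappa$ is small.

\emph{The initial scales.} Suppose first that $\Phi=\Phi^0=0$. Then $b_n=0$ and $a_n=2I$, and the left sides of \eqref{G1} and \eqref{G2} vanish. That of \eqref{G3} is $O(n^{-2\delta_3})$, because rows of $P^n$ at neighboring sites differ by $O(n^{-1/2})$ in $\ell^1$. The variable in \eqref{G0} is a weighted sum of i.i.d.\ variables, with variance $O(\sum_{j>n}j^{-d/2})$. All its $L^p$ norms are therefore $O_p(n^{-1/4})$. Choose $n_0$ so that, in this linear case, the four inequalities hold with $B=1/2$ and probability at least $1-\frac12n^{-q}$, for all $n\geq n_0$.

For fixed $n$, all the quantities involved converge in $L^2$ to their linear counterparts as $\kappa\to0$, uniformly in $\Phi,\Phi^0$. So \eqref{e.good} holds for $n_0\leq n\leq n_1$ after a last decrease of $\kappa$. Proposition~\ref{p.smooth} then determines $\lambda_0$.
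\end{proof}

\section{Proof of Theorem~\ref{t.2}}\label{s.2}

We first explain where the effective noise comes from. A small change of the noise at $(r,y)$ creates a bump, which travels with velocity $-b$ and spreads diffusively. Its mass is not conserved, but it settles to a random limit $\varrho_{r,y}$. At large scales, the derivative of the height in the noise is thus a heat kernel multiplied by the stationary field $\varrho$. The constant $\nu^2$ is a quadratic average of this field.

Let $p_n$ be the centered Gaussian density with covariance $na$, and let $p_0=1_{\{0\}}$. For $s<0\leq n$ put
\[
w^s_n(x)=\frac{\partial u^s_n(x)}{\partial\eta_0(0)}.
\]
Then $w^s_n=G^s_{n,0}w^s_0$ and $\frac12P(\cdot,0)\leq w^s_0\leq2P(\cdot,0)$.

\begin{lemma}\label{l.llt}
There are random variables $\varrho^s$, bounded in $L^4$, such that uniformly in $s$,
\[
\Big\|\sum_x|w^s_n(x)-\varrho^sp_n(x+nb)|\Big\|_4\les(1+n)^{-\delta_4/4}.
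\]
As $s\to-\infty$, $\varrho^s$ converges in $L^4$ to a variable $\varrho\geq0$ with $\E\varrho\geq1/2$.
\end{lemma}

Write $\eta_r(y)=\chi(\omega_{r,y})$, with $\omega$ i.i.d.\ standard Gaussian and $\chi$ increasing. By \eqref{e.noise}, $0<\chi'(\omega)\les1+|\omega|$. Let $\varrho_{r,y}$ be the translate of $\varrho$, and define
\begin{equation}\label{e.nu}
\Gamma_{r,y}=\chi'(\omega_{r,y})\varrho_{r,y},\qquad\nu^2=\E[\Gamma_{0,0}\mathcal R\Gamma_{0,0}]\geq(\E\Gamma_{0,0})^2>0.
\end{equation}
Let $g_s=e^{\frac s2\nabla\cdot a\nabla}g$, and set
\[
X_\eps=\eps^{\frac d2+1}\sum_x(u^0_T(x)-M(T))g(\eps(x+Tb)),\qquad\Sigma_g=\nu^2\int_0^t\!\!\int_{\R^d}g_s^2\,\dd x\,\dd s.
\]
The number $\Sigma_g$ is the variance of the Gaussian variable $\int\U(t,x)g(x)\dd x$. By \eqref{e.ball}, $X_\eps\in\mathbb D^{1,2}$.

\begin{lemma}\label{l.var}
As $\eps\to0$, $\langle DX_\eps,\mathcal RDX_\eps\rangle\to\Sigma_g$ in $L^1$.
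\end{lemma}

By this lemma and Proposition~\ref{p.stein}, $X_\eps\Rightarrow N(0,\Sigma_g)$. The field $\zeta$ in \eqref{e.law} contributes a term of variance $O(\eps^2)$. So it only remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{l.llt}]
We drop the superscript $s$, and put $m_k=\sum_xw_k(x)$ and $A_k=k^{d/2}\|w_k\|$. Let $n$ be large, and periodize the noise around the origin with period $N_n$. By Proposition~\ref{p.good}, the following hold outside an event of probability $n^{-8d}$:
\begin{itemize}
\item the periodized noise is $m$-regular on $[-n,2n]$ for $n^{1/4}\leq m\leq\tau$;
\item if $s<-n$, then $u^s_0-u^{-n}_0$ has oscillation $O(n^{-\delta_0})$ on the period cube;
\item the growth conditions of the locality property hold, after a constant is subtracted from $u^s$.
\end{itemize}
The second follows by dyadic summation of \eqref{G0}, and the third from Proposition~\ref{p.moment}. If $s<-n$, periodize $u^s_0-u^{-n}_0$ as well, and add it at time $0$ to the periodic solution started at $-n$. In either case we obtain an admissible solution on $[0,2n]$. By locality and \eqref{e.ball}, using its kernel changes $w_k$ by at most $e^{-cn^2}$ in $\ell^1$.

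On this event, Lemma~\ref{l.gauss}(d) gives, for $n\leq k\leq2n$,
\[
w_k=\cP_{k-2\tau}J_\tau w_{2\tau}+O(\tau^{-\delta_3}\|w_\tau\|+e^{-cn^2}).
\]
By Lemma~\ref{l.gauss}(c), all but $e^{-cn^\gamma}$ of the mass of $w_{2\tau}$ lies within $CR$ of $-2\tau b$. On that ball, by \eqref{e.const}, the kernel of $\cP_{k-2\tau}J_\tau$ equals $p_k(x+kb)+O(Rn^{-(d+1)/2})$. Since $R/\sqrt n$ and $K^{d/2}\tau^{-\delta_3}$ are both $O(n^{-\delta_4/3})$, the error $f_k=w_k-m_{2\tau}p_k(\cdot+kb)$ satisfies
\[
n^{d/2}\|f_k\|\les n^{-\delta_4/3}(1+m_{2\tau}+A_\tau).
\]
Outside a ball of radius $Cn^{1/2+\gamma}$, the sum of $|f_k|$ is negligible. Off the good event, all these quantities are $O(n^d)$ by \eqref{e.ball}. With $c_0=\delta_4/4$, we arrive at
\begin{equation}\label{e.llt}
\Big\|n^{d/2}\|f_k\|+\sum_x|f_k(x)|\Big\|_4\les n^{-c_0}(1+\|m_{2\tau}\|_4+\|A_\tau\|_4).
\end{equation}

Note that $\sum_xp_k(x+kb)=1+O(e^{-ck})$. Let $W_n=1+\|m_{2n}\|_4+n^{-c_0/2}\|A_n\|_4$. Then \eqref{e.llt} gives
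\[
\|A_n\|_4\les W_\tau,\qquad W_n\leq(1+Cn^{-c_0/2})W_\tau.
\]
Iterating shows that $W_n$ and $\|A_n\|_4$ are bounded. The right side of \eqref{e.llt} is therefore $O(n^{-c_0})$. In particular $\|m_k-m_{2\tau}\|_4\les n^{-c_0}$ for $n\leq k\leq2n$. Thus $m_n$ converges in $L^4$ at rate $n^{-c_0}$ to a limit $\varrho^s$, and the stated estimate follows.

For fixed $n$, $m^s_n$ converges boundedly as $s\to-\infty$, because $u^s_{-1}+vs$ converges and the derivatives of $\Phi$ are continuous. The rate above is uniform in $s$, so $\varrho^s$ converges in $L^4$. Finally, translation invariance and Lemma~\ref{l.comp}(a) give
\[
\E m^s_n=\E\sum_y\frac{\partial u^s_n(0)}{\partial\eta_0(y)}\geq\frac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.var}]
For $1\leq r\leq T$ and $n=T-r$, let
\[
\bar g_{r,y}=\eps^{\frac d2+1}\sum_xp_n(x+nb)\,g(\eps(x+y+Tb)).
\]
Then $\sup|\bar g_{r,y}|\to0$, and by Riemann sums, $\sum_{r,y}\bar g_{r,y}^2\to\int_0^t\int g_s^2$.

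The pair $(D_{r,y}u^0_T(y+\cdot),\Gamma_{r,y})$ has the law of $\chi'(\omega_{0,0})(w^{-r}_n,\varrho)$. Young's convolution inequality, H\"older's inequality and Lemma~\ref{l.llt} therefore give
\[
\sum_{r,y}\|D_{r,y}X_\eps-\bar g_{r,y}\Gamma_{r,y}\|_2^2\les\eps^2\sum_{r=1}^T\Big((1+T-r)^{-\delta_4/2}+\|\varrho^{-r}-\varrho\|_4^2\Big)\to0.
\]
Since $\mathcal R$ is a contraction of $L^2$,
\[
\langle DX_\eps,\mathcal RDX_\eps\rangle-\sum_{r,y}\bar g_{r,y}^2\,\Gamma_{r,y}\mathcal R\Gamma_{r,y}\to0\quad\text{in }L^1.
\]
The field $\Gamma\,\mathcal R\Gamma$ is an integrable stationary function of i.i.d.\ variables, with mean $\nu^2$ by \eqref{e.nu}. Approximate it in $L^1$ by bounded functions of finitely many variables. For such functions the weighted sum has variance $O(\sum\bar g_{r,y}^4)\to0$. Hence the sum converges to $\Sigma_g$ in $L^1$.
\end{proof}

\end{document}
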